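\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Liouville theorems for Kolmogorov operators]{Sharp one-side Liouville theorems for Ornstein--Uhlenbeck and Kolmogorov operators with constant or measurable diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10; 35B53; 35K70; 35B45}
\keywords{Liouville theorems, Harnack inequalities, Ornstein--Uhlenbeck operators, Kolmogorov operators, measurable coefficients}

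\begin{document}

\begin{abstract}
We show that all non-negative entire solutions of a hypoelliptic Ornstein--Uhlenbeck equation are constant if and only if no eigenvalue of the drift matrix has positive real part. This answers a question of Priola and Zabczyk. The result comes from a Liouville theorem at $t=-\infty$, which we deduce from a global Harnack inequality with the best constant. We then allow bounded measurable diffusion coefficients, in divergence form. The Liouville theorem at $t=-\infty$ holds for all such coefficients exactly when the eigenvalues of the drift are all imaginary or all have negative real part. In the imaginary case we obtain a Harnack inequality at all scales whose constant depends only on the dimension and on the ellipticity. An Appendix treats Ornstein--Uhlenbeck semigroups in Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

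The first purpose of this paper is to determine all hypoelliptic Ornstein--Uhlenbeck operators in $\R^N$,
\[
\LL_0:=\dv(A\nabla)+\langle Bx,\nabla\rangle,
\]
for which the one-side Liouville theorem holds. Here $A$ and $B$ are real $N\times N$ matrices, and $A$ is symmetric and non-negative. We put $\sigma=A^{1/2}$ and always assume
\begin{equation}\tag{H}\label{H}
Q(t):=\int_0^t e^{sB}Ae^{sB^T}\,ds>0\qquad\text{for every }t>0.
\end{equation}
This is equivalent to the Kalman rank condition, and to the hypoellipticity of $\LL_0$ (see \cite{LP}). The relevant spectral condition is
\begin{equation}\tag{S}\label{S}
\re\mu\le0\qquad\text{for every }\mu\in\spec(B).
\end{equation}

\begin{theorem}\label{main}
Every smooth solution to $\LL_0v=0$ in $\R^N$ with $\inf v>-\infty$ is constant if and only if \eqref{S} holds.
\end{theorem}

For bounded solutions, Priola and Zabczyk \cite[Theorem 3.1]{PZ2} proved the following:

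\smallskip
\noindent{\em Under \eqref{H}, every bounded solution to $\LL_0v=0$ in $\R^N$ is constant if and only if \eqref{S} holds.}
\smallskip

This gives the ``only if'' part of Theorem \ref{main}. The same authors asked in \cite[Section 6]{PZ3} whether a bound from below suffices. Kogoj, Lanconelli and Priola \cite{KLP} proved that it does when $A=I$ and $\sup_{t\in\R}\|e^{tB}\|<\infty$, and also when the associated process is recurrent. For $N=2$ and $A>0$ the Martin boundary had been described in \cite{COR}. Priola \cite{Pr} treated, under \eqref{S}, solutions of at most exponential growth when $A>0$, and solutions of growth $O(|x|^\delta)$, $\delta<1$, under \eqref{H}. Kogoj, Lanconelli and Tralli \cite{KLT} settled the case $\spec(B)\subset i\R$ with no growth condition. Their note \cite{KLT2} reviews the partial results and records the general case as an open conjecture. Theorem \ref{main} proves that conjecture.

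As in \cite{KLP,KLT}, we pass through the Kolmogorov operator $\LL:=\LL_0-\partial_t$. We say that an evolution operator has the \emph{Liouville property at $t=-\infty$} if each solution $u$ in $\R^{N+1}$ that is bounded below satisfies
\[
\lim_{t\to-\infty}u(x,t)=\inf_{\R^{N+1}}u\qquad\text{for every }x\in\R^N.
\]

\begin{theorem}\label{infty}
If \eqref{S} holds, then $\LL$ has the Liouville property at $t=-\infty$.
\end{theorem}

Taking $u(x,t)=v(x)$ we obtain the ``if'' part of Theorem \ref{main}.

Our second purpose is to find out for which drifts Theorem \ref{infty} survives when the diffusion is only measurable. A measurable $N\times N$ matrix $a=a(x,t)$, not necessarily symmetric, is \emph{admissible} if for some $\lambda\in(0,1]$
\begin{equation}\label{ell}
\langle a\eta,\eta\rangle\ge\lambda|\eta|^2\quad(\eta\in\R^N),\qquad\|a\|\le\lambda^{-1}.
\end{equation}
We set
\[
\LL_a:=\dv\big(\sigma a(x,t)\sigma\nabla\big)+\langle Bx,\nabla\rangle-\partial_t .
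\]
This covers every measurable symmetric diffusion matrix lying between $\lambda A$ and $\lambda^{-1}A$. A \emph{solution} to $\LL_au=0$ in $\R^{N+1}$ is a distributional solution with $u\in C(\R;L^2_{\rm loc}(\R^N))$ and $\sigma\nabla u\in L^2_{\rm loc}(\R^{N+1})$. Its value at a point is understood as the upper limit of its averages over balls shrinking to that point.

\begin{theorem}\label{rough}
The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\LL_a$ has the Liouville property at $t=-\infty$ for every admissible $a$;
\item[$(ii)$] either $\spec(B)\subset i\R$ or $\spec(B)\subset\{\re\mu<0\}$.
\end{itemize}
In particular, if $(ii)$ holds and $a=a(x)$ is admissible, every weak solution to
\[
\dv\big(\sigma a(x)\sigma\nabla v\big)+\langle Bx,\nabla v\rangle=0\quad\text{in }\R^N
\]
that is bounded below is constant.
\end{theorem}

Thus the main theorems of \cite{KLP} and \cite{KLT} remain true for measurable coefficients. By contrast, when \eqref{S} holds and $(ii)$ fails, we shall see that an arbitrarily small smooth perturbation of $a=I$ destroys the conclusion of Theorem \ref{infty}.

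These results rest on two global Harnack inequalities. For $z_0=(x_0,t_0)$ and $z=(x,t)$ with $\tau:=t_0-t>0$, define
\[
d(z_0,z):=\big|Q(\tau)^{-1/2}(x-e^{\tau B}x_0)\big|.
\]

\begin{theorem}\label{sharp}
Assume \eqref{S}, and let $u\ge0$ be a smooth solution to $\LL u=0$ in $\R^{N+1}$. Then, whenever $t<t_0$,
\[
u(z)\le e^{d(z_0,z)^2/4}\,u(z_0).
\]
For each such pair $z,z_0$, equality holds for some positive solution.
\end{theorem}

\begin{theorem}\label{harnack}
Let $a$ satisfy \eqref{ell}, and let $u\ge0$ be a solution to $\LL_au=0$ in $\R^{N+1}$. If $t<t_0$ and $(t_0-t)|\re\mu|\le M$ for every $\mu\in\spec(B)$, then there are neighborhoods $O$ of $z$ and $O_0$ of $z_0$ such that
\[
\esssup_O u\le e^{C(1+d(z_0,z)^2)}\essinf_{O_0}u,\qquad C=C(N,\lambda,M).
\]
In particular, if $\spec(B)\subset i\R$, then $u(z)\le e^{C(1+d(z_0,z)^2)}u(z_0)$ for all $t<t_0$, with $C$ depending only on $N$ and $\lambda$.
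\end{theorem}

To pass from these inequalities to Liouville theorems we follow the scheme of \cite{KLP}, with the next lemma, which is proved in Section \ref{s3}. What matters is that its right-hand side does not depend on $z_0$.

\begin{lemma}\label{line}
Assume \eqref{S}. For every $x\in\R^N$ and $z_0\in\R^{N+1}$,
\[
\limsup_{t\to-\infty}d\big(z_0,(x,t)\big)\le|Q(1)^{-1/2}x|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{infty}, and of Theorem \ref{rough}$(i)$ when $\spec(B)\subset i\R$]
Subtracting a constant, we may assume $\inf u=0$. Theorem \ref{sharp} in the first case, and Theorem \ref{harnack} in the second, give together with Lemma \ref{line}
\[
0\le\limsup_{t\to-\infty}u(x,t)\le e^{C(1+|Q(1)^{-1/2}x|^2)}\,u(z_0)
\]
for all $x$ and $z_0$. Take the infimum over $z_0$.
\end{proof}

We end the introduction with a remark on related work and on the sources of our methods.

\begin{remark}
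Theorem \ref{sharp} is an infinite-time counterpart of the Li--Yau type inequalities of Pascucci and Polidoro \cite{PP1}. Local Harnack inequalities for Kolmogorov operators with measurable coefficients are known; see \cite{GIMV,AR,DMNZ}. They extend to all scales when the class of operators is dilation invariant. Likewise, when $A>0$ and $e^{tB}$ is bounded on $\R$, a change of variables reduces $\LL_a$ to the setting of Moser \cite{Mo}. The new point in Theorem \ref{harnack} is the uniformity with respect to the scale and to $(A,B)$, with no such structure. Our proof of local boundedness is Moser's iteration in the form given in \cite{PP2}. In place of the John--Nirenberg or Bombieri--Giusti lemma we use a monotonicity formula along a product of a forward and a backward Gaussian evolution. Such products are Schr\"odinger's entropic interpolations, or bridges (see \cite{Le}).
\end{remark}

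\section{Some preliminaries}

\subsection{}\label{frame}
Fix $t\in\R$ and $\tau>0$, and put
\[
S=Q(\tau)^{1/2},\qquad\Lambda(s)=\tau^{1/2}S^{-1}e^{s\tau B}\sigma,\qquad v(y,s)=u(e^{-s\tau B}Sy,\;t+s\tau).
\]
We write
\[
Dv=\Lambda(s)^T\nabla_yv,\qquad\Dv F=\dv_y(\Lambda(s)F),\qquad\Delta_s=\Dv D.
\]
The equation $\LL_au=0$ becomes
\begin{equation}\label{eq}
\partial_sv=\Dv(aDv),\qquad v\in C(\R;L^2_{\rm loc}),\quad Dv\in L^2_{\rm loc},
\end{equation}
where $a$, read in the new variables, still satisfies \eqref{ell}. The points $z=(x,t)$ and $z_0=(x_0,t+\tau)$ become $(y_0,0)$ and $(y_1,1)$, where
\begin{equation}\label{points}
y_0=S^{-1}x,\qquad y_1=S^{-1}e^{\tau B}x_0,\qquad|y_0-y_1|=d(z_0,z).
\end{equation}
For $r<s$ let
\[
G(r,s)=\int_r^s\Lambda(\rho)\Lambda(\rho)^Td\rho,\qquad
\Gamma_{r,s}(y)=\frac{\exp\big(-\frac14\langle G(r,s)^{-1}y,y\rangle\big)}{(4\pi)^{N/2}\sqrt{\det G(r,s)}}.
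\]
Then $G(r,s)>0$ by \eqref{H}, and $G(0,1)=I$. Moreover $\partial_s\Gamma_{r,s}=\Delta_s\Gamma_{r,s}$, $\partial_r\Gamma_{r,s}=-\Delta_r\Gamma_{r,s}$, and $\Gamma_{r,\rho}*\Gamma_{\rho,s}=\Gamma_{r,s}$ for $r<\rho<s$.

\subsection{}
The spectrum of $B$ enters the Harnack inequalities only through the following elementary estimate. It is a variant of Tur\'an's lemma for exponential polynomials (cf.\ \cite{Na}).

\begin{lemma}\label{turan}
$(a)$ If \eqref{S} holds, then for all $r<s$
\[
\Lambda(s)\Lambda(s)^T\le\frac{N4^N}{s-r}\,G(r,s).
\]
$(b)$ If $\tau|\re\mu|\le M$ on $\spec(B)$ and $K:=N4^Ne^{6M}$, then for $-1\le r<s\le2$
\[
\Lambda(s)\Lambda(s)^T\le\frac K{s-r}\,G(r,s),\qquad\Lambda(r)\Lambda(r)^T\le\frac K{s-r}\,G(r,s).
\]
\end{lemma}

\begin{proof}
Let $0<h<(s-r)/N$, and let $X^N+\sum_{j=1}^Nc_j(h)X^{N-j}$ be the characteristic polynomial of $e^{h\tau B}$. Its roots are the numbers $e^{h\tau\mu}$. Hence $|c_j(h)|\le b\binom Nj$, with $b=1$ in case $(a)$ and $b=e^{3M}$ in case $(b)$. The Cayley--Hamilton theorem gives $\Lambda(s)=-\sum_jc_j(h)\Lambda(s-jh)$, so that
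\[
|\Lambda(s)^T\xi|\le b\sum_{j=1}^N\binom Nj|\Lambda(s-jh)^T\xi|,\qquad\xi\in\R^N.
\]
Taking $L^2$ norms with respect to $h\in(0,(s-r)/N)$, we get
\[
\Big(\frac{s-r}N\Big)^{1/2}|\Lambda(s)^T\xi|\le2^Nb\,\langle G(r,s)\xi,\xi\rangle^{1/2}.
\]
The estimate at the endpoint $r$ in $(b)$ follows in the same way from $e^{-h\tau B}$.
\end{proof}

Assume \eqref{S}, and let $r<-1$. Integrating $(a)$ over $s\in(-1,0)$ gives $G(-1,0)\le N4^N(|r|-1)^{-1}G(r,0)$. Therefore
\begin{equation}\label{vanish}
G(r,0)^{-1}\longrightarrow0\qquad\text{as }r\to-\infty.
\end{equation}
This recovers the null controllability with vanishing energy of \cite{PZ1}.

In case $(b)$, differentiating in $s$ and in $r$ shows that $(s-r)^{-K}G(r,s)$ does not increase when the interval $[r,s]\subset[-1,2]$ is enlarged. Thus $I\le G(-1,2)\le3^KI$, and
\begin{equation}\label{doubling}
\Big(\frac{s-r}3\Big)^KI\le G(r,s)\le3^KI\quad(-1\le r<s\le2),\qquad\sup_{[-1,2]}\|\Lambda\|^2\le K3^K.
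\end{equation}
Doubling estimates with constants depending on $(A,B)$ were obtained in \cite[Section 3]{KLT} from the Jordan form.

\subsection{}
Let $v$ solve \eqref{eq}, and let $\Psi\in C^2(\R)$ have bounded second derivative. Then $D\Psi(v)=\Psi'(v)Dv$ and, in the sense of distributions,
\begin{equation}\label{chain}
\partial_s\Psi(v)=\Dv\big(aD\Psi(v)\big)-\Psi''(v)\langle aDv,Dv\rangle.
\end{equation}
Indeed, mollification in $y$ commutes with $D$ and $\Dv$. So the mollified function $v_\varepsilon$ is in $H^1_{\rm loc}(\R^{N+1})$ and satisfies $\partial_sv_\varepsilon=\Dv(aDv)_\varepsilon$. We multiply by $\Psi'(v_\varepsilon)$ and use the convergence of $v_\varepsilon$, $Dv_\varepsilon$ and $(aDv)_\varepsilon$ in $L^2_{\rm loc}$. Since $\Psi(v)\in C(\R;L^1_{\rm loc})$, identity \eqref{chain} may be tested between any two times against smooth functions with compact support in $y$.

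\section{Proof of Lemma \ref{line}}\label{s3}

Let $\tau=t_0-t\ge1$ and $C(\tau)=\int_{-\tau}^0e^{sB}Ae^{sB^T}ds$. Since $Q(\tau)\ge Q(1)$ and $Q(\tau)=e^{\tau B}C(\tau)e^{\tau B^T}$, we have
\[
d\big(z_0,(x,t)\big)\le|Q(1)^{-1/2}x|+\langle C(\tau)^{-1}x_0,x_0\rangle^{1/2}.
\]
If $G$ is the matrix of Section \ref{frame} for the time step $1$, then $C(\tau)=Q(1)^{1/2}G(-\tau,0)Q(1)^{1/2}$. By \eqref{vanish}, the last term above tends to $0$ as $\tau\to\infty$. \qed

\section{Proof of Theorem \ref{sharp}}

We use the variables of Section \ref{frame}, so that $v\ge0$ is a smooth solution to $\partial_sv=\Delta_sv$. We need a representation formula of Widder type. Such formulas are known for Kolmogorov operators (see, e.g., \cite{Po}); we give a proof in the present generality.

\begin{lemma}\label{widder}
For all $r<s$ we have $v(\cdot,s)=\Gamma_{r,s}*v(\cdot,r)$.
\end{lemma}

\begin{proof}
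Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^N;[0,1])$ equals $1$ on the unit ball. The solution $\Gamma_{r,s}*(\chi_Rv(\cdot,r))$ tends to $0$ as $|y|\to\infty$, uniformly for bounded $s$. By the weak maximum principle it does not exceed $v$. Letting $R\to\infty$,
\begin{equation}\label{super}
v(\cdot,s)\ge\Gamma_{r,s}*v(\cdot,r).
\end{equation}
The right-hand side is a Gaussian times an everywhere finite Laplace transform, so it is continuous in $y$.

Fix an interval $J=[r_0,s_0]$. Evaluating \eqref{super} at the point $(0,s_0+1)$, we find $\kappa>0$ such that
\[
\sup_{\rho\in J}\int e^{-\kappa|y|^2}v(y,\rho)\,dy<\infty.
\]
Given $\varphi\in C_c^\infty(\R^N)$ and $s\in J$, let $\psi(\cdot,\rho)=\Gamma_{\rho,s}*\varphi$. On $J$ we have $G(\rho,s)\le C_J(s-\rho)I$. By the Gaussian tail bound there is $\delta>0$, independent of $\varphi$ and $s$, such that $|\psi|+|\nabla\psi|\le C_\varphi e^{-2\kappa|y|^2}$ for $\rho\in J$, $0<s-\rho\le\delta$. For these $\rho$,
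\[
\frac d{d\rho}\int v\psi\chi_R\,dy=\int v\big(\psi\Delta_\rho\chi_R+2\langle D\psi,D\chi_R\rangle\big)dy=O(e^{-\kappa R^2}).
\]
Integrating in $\rho$ and letting $R\to\infty$, we obtain equality in \eqref{super} for $r,s\in J$ with $s-r\le\delta$. The convolution property of $\Gamma$ and Tonelli's theorem remove this restriction.
\end{proof}

Now let $r<0$ and $G=G(r,0)$, so that $G(r,1)=G+I$. From the identity $\langle G^{-1}p,p\rangle=\sup_\xi(2\langle p,\xi\rangle-\langle G\xi,\xi\rangle)$ we get
\[
\langle(G+I)^{-1}(p+q),p+q\rangle\le\langle G^{-1}p,p\rangle+|q|^2,\qquad p,q\in\R^N.
\]
With $p=y_0-y$ and $q=y_1-y_0$, this yields
\[
\Gamma_{r,0}(y_0-y)\le\det(I+G^{-1})^{1/2}\,e^{|y_0-y_1|^2/4}\,\Gamma_{r,1}(y_1-y).
\]
We multiply by $v(y,r)$ and integrate. By Lemma \ref{widder},
\[
v(y_0,0)\le\det\big(I+G(r,0)^{-1}\big)^{1/2}e^{|y_0-y_1|^2/4}\,v(y_1,1).
\]
The determinant tends to $1$ as $r\to-\infty$, by \eqref{vanish}. In view of \eqref{points}, this proves the inequality. Equality holds for the solution
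\[
v(y,s)=\exp\Big(\langle\xi,y\rangle+\int_0^s|\Lambda(\rho)^T\xi|^2d\rho\Big),\qquad\xi=\tfrac12(y_0-y_1).
\]
The proof of Theorem \ref{sharp} is complete. \qed

\section{A ``bridge'' lemma}

In this section we compare a small positive power of a solution with the opposite power at a later time.

\begin{lemma}\label{bridge}
Let $v\ge\varepsilon>0$ solve \eqref{eq}, and let $p=\lambda^3/2$ and $r<s$. Let $U,V\subset\R^N$ be balls such that $\Gamma_{r,s}(y-y')\ge\gamma>0$ for $y\in U$, $y'\in V$. Then
\[
\int_Uv(y,r)^p\,dy\int_Vv(y,s)^{-p}\,dy\le\gamma^{-2}.
\]
\end{lemma}

\begin{proof}
For $n\ge1$ put $w=\Psi(v)$, where $\Psi(v)=\log\frac{nv}{n+v}$ for $v\ge\varepsilon$. Then $w$ is bounded, and
\[
-\Psi''(v)=\frac1{v^2}-\frac1{(n+v)^2}\ge\Big(\frac1v-\frac1{n+v}\Big)^2=\Psi'(v)^2.
\]
Denote the time variable by $\rho$. By \eqref{chain},
\begin{equation}\label{log}
\partial_\rho w=\Dv(aDw)+\mathcal E,\qquad\mathcal E\in L^1_{\rm loc},\quad\mathcal E\ge\lambda|Dw|^2.
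\end{equation}
Let $\zeta(y)$ be any translate of a fixed cut-off function. Testing \eqref{log} with $\zeta^2$ on $(r,s)$ gives
\[
\iint\mathcal E\zeta^2\le C+2\lambda^{-1}\iint\zeta|Dw||D\zeta|\le C'+\frac12\iint\mathcal E\zeta^2,
\]
with constants independent of the translation. So the integrals of $\mathcal E$ and $|Dw|^2$ over $\{|y-y'|<1\}\times(r,s)$ are bounded uniformly in $y'$. We may therefore test \eqref{log} with functions that have Gaussian decay together with their first derivatives.

For $r<\rho<s$ define
\[
f(\cdot,\rho)=\Gamma_{r,\rho}*\big(1_Ue^{pw(\cdot,r)}\big),\qquad g(\cdot,\rho)=\Gamma_{\rho,s}*\big(1_Ve^{-pw(\cdot,s)}\big),
\]
and put $\phi=fg$, $X=D\log f$, $Y=D\log g$. The functions $f$ and $g$ are smooth and positive. Locally uniformly in $\rho\in(r,s)$, they and their derivatives have Gaussian decay, while $\log f$, $\log g$ and their derivatives grow at most polynomially. This justifies the integrations by parts below.

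Since $\partial_\rho f=\Delta_\rho f$ and $\partial_\rho g=-\Delta_\rho g$, we have
\begin{gather*}
D\phi=\phi(X+Y),\qquad\partial_\rho\phi=\Dv\big(\phi(X-Y)\big),\\
\partial_\rho\log f=\Dv X+|X|^2,\qquad\partial_\rho\log g=-\Dv Y-|Y|^2.
\end{gather*}
Hence $m=\int\phi\,dy>0$ does not depend on $\rho$, and
\[
\frac d{d\rho}\int\phi\log f=-\int\phi|X|^2,\qquad\frac d{d\rho}\int\phi\log g=\int\phi|Y|^2.
\]
Moreover, by \eqref{log} and \eqref{ell}, the locally absolutely continuous function $\int\phi w$ satisfies
\begin{align*}
\frac d{d\rho}\int\phi w&=\int\phi\big(\mathcal E-\langle aDw,X+Y\rangle-\langle Dw,X-Y\rangle\big)\\
&\ge\int\phi\big(\lambda|Dw|^2-2\lambda^{-1}|Dw|(|X|+|Y|)\big)
\ge-\frac2{\lambda^3}\int\phi\,(|X|^2+|Y|^2).
\end{align*}
By the choice of $p$, it follows that
\[
J(\rho):=\int\phi\,(pw-\log f+\log g)\,dy\quad\text{is non-decreasing on }(r,s).
\]

The integrand of $J$ equals $pfgw-g(f\log f)+f(g\log g)$. This is a continuous function of $(f,g,w)$, and these three functions converge in $L^1_{\rm loc}$ as $\rho\to r$ and as $\rho\to s$. Also $w$ is bounded, and $f+g\le Ce^{-c|y|^2}$ uniformly on $(r,s)$. So we can pass to the limit at both ends by dominated convergence. At time $r$ we have $f=1_Ue^{pw}$, and at time $s$ we have $g=1_Ve^{-pw}$. Thus
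\begin{align*}
J(r+)&=\int_U\phi(\cdot,r)\log g(\cdot,r)\ge m\log\Big(\gamma\int_Ve^{-pw(\cdot,s)}\Big),\\
J(s-)&=-\int_V\phi(\cdot,s)\log f(\cdot,s)\le-m\log\Big(\gamma\int_Ue^{pw(\cdot,r)}\Big).
\end{align*}
Since $J(r+)\le J(s-)$, we get $\gamma^2\int_Ue^{pw(\cdot,r)}\int_Ve^{-pw(\cdot,s)}\le1$. Finally let $n\to\infty$, so that $e^w\uparrow v$.
\end{proof}

\section{Proof of Theorem \ref{harnack}}

We use the variables of Section \ref{frame}, with $\tau|\re\mu|\le M$ on $\spec(B)$. In this section constants depend only on $N$, $\lambda$, $M$, and on $p$ where indicated. Let
\[
Z_\rho(\bar y,\bar s)=\{(y,s):|y-\bar y|<\rho,\ |s-\bar s|<\rho\}.
\]

\begin{lemma}\label{moser}
Let $v\ge0$ solve \eqref{eq}, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex and Lipschitz continuous. If $0<p\le2$, $\bar y\in\R^N$ and $\bar s\in\{0,1\}$, then
\[
\esssup_{Z_{1/8}(\bar y,\bar s)}\Phi(v)^p\le C_p\int_{Z_{1/4}(\bar y,\bar s)}\Phi(v)^p.
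\]
\end{lemma}

\begin{proof}
Write $W=\Phi(v)$ and $Z_\rho=Z_\rho(\bar y,\bar s)$. Suppose first that $\Phi$ is smooth, convex and non-negative on $\R$, and that $\Phi''$ has compact support. We apply \eqref{chain} to $\Psi=\Phi^2$, for which $\Psi''\ge2(\Phi')^2$. For smooth $\zeta$ with compact support in $y$ we obtain
\begin{equation}\label{energy}
\Big[\int\zeta^2W^2dy\Big]_r^s+\lambda\int_r^s\!\!\int\zeta^2|DW|^2\le\int_r^s\!\!\int\big(4\lambda^{-3}|D\zeta|^2+2|\zeta\,\partial_s\zeta|\big)W^2.
\end{equation}
Let $\frac18\le\rho<\rho'\le\frac14$, and let $\zeta\in C_c^\infty(Z_{\rho'})$ be a standard cut-off function equal to $1$ on $Z_\rho$. By \eqref{chain} with $\Psi=\Phi$,
\begin{equation}\label{sub}
(\partial_s-\Delta_s)(\zeta^2W)\le\Dv F+h,
\end{equation}
where
\[
F=\zeta^2aDW-D(\zeta^2W),\qquad h=W\partial_s(\zeta^2)-\langle aDW,D(\zeta^2)\rangle.
\]
By \eqref{energy} and \eqref{doubling},
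\[
\|F\|_{L^2}+\|h\|_{L^2}\le C(\rho'-\rho)^{-2}\|W\|_{L^2(Z_{\rho'})}.
\]
Testing \eqref{sub} with $r\mapsto\Gamma_{r,s}*\varphi$, for $0\le\varphi\in C_c^\infty(\R^N)$, we find
\begin{equation}\label{duhamel}
0\le(\zeta^2W)(\cdot,s)\le\int_{-1}^s\Big(|\Lambda(r)^T\nabla\Gamma_{r,s}|*|F(\cdot,r)|+\Gamma_{r,s}*|h(\cdot,r)|\Big)dr.
\end{equation}

Let $K$ be as in Lemma \ref{turan}$(b)$, and put
\[
\theta=\frac1{NK+3},\qquad\frac1\ell=1-\theta,\qquad\frac1q=\frac12-\theta.
\]
By a linear change of variables, the $L^\ell(\R^N)$ norms of $\Gamma_{r,s}$ and of $G(r,s)^{1/2}\nabla\Gamma_{r,s}$ are constant multiples of $(\det G(r,s))^{-\theta/2}$. Lemma \ref{turan}$(b)$ and \eqref{doubling} then give, for $-1\le r<s\le2$,
\[
\|\Lambda(r)^T\nabla\Gamma_{r,s}\|_{L^\ell}+\|\Gamma_{r,s}\|_{L^\ell}\le C(s-r)^{-(1+NK\theta)/2}.
\]
As a function of $s-r$, the right-hand side is in $L^\ell(0,3)$, because $\theta(NK+2)<1$. We apply Young's convolution inequality to \eqref{duhamel}, first in space and then in time, and get
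\begin{equation}\label{gain}
\|\Phi(v)\|_{L^q(Z_\rho)}\le C(\rho'-\rho)^{-2}\|\Phi(v)\|_{L^2(Z_{\rho'})},\qquad q>2.
\end{equation}

By mollifying $\Phi$, inequality \eqref{gain} extends to the maximum of $0$ and finitely many affine functions. By monotone convergence it extends to every continuous convex $\Phi:[0,\infty)\to[0,\infty)$. For $\Phi$ as in the statement, it thus applies to all the powers $\Phi^{(q/2)^j}$, $j\ge0$. Iterating along the radii $\rho+2^{-j}(\rho'-\rho)$ gives, for some $b>0$ depending only on $q$,
\[
m(\rho):=\esssup_{Z_\rho}W\le C(\rho'-\rho)^{-b}\|W\|_{L^2(Z_{\rho'})}<\infty.
\]
This settles the case $p=2$. For $p<2$ and $\frac18\le\rho<\rho'\le\frac15$, we use $W^2\le m(\rho')^{2-p}W^p$ on $Z_{\rho'}$ and Young's inequality:
\[
m(\rho)\le\tfrac12m(\rho')+C_p(\rho'-\rho)^{-2b/p}\Big(\int_{Z_{1/4}}W^p\Big)^{1/p}.
\]
Iterating along $\rho_j=\frac15-(\frac15-\frac18)\vartheta^j$, where $\vartheta\in(0,1)$ and $\vartheta^{2b/p}>\frac12$, we obtain the claim.
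\end{proof}

We now prove the theorem. Let $y_0,y_1$ be as in \eqref{points}, $d=|y_0-y_1|$ and $p=\lambda^3/2$. Let $U$ and $V$ be the balls of radius $\frac14$ centered at $y_0$ and $y_1$. If $|r|<\frac14$ and $|s-1|<\frac14$, then $6^{-K}I\le G(r,s)\le3^KI$ by \eqref{doubling}. So Lemma \ref{bridge} applies to $v+\varepsilon$ with $\gamma=e^{-C(1+d^2)}$. Integrating its conclusion in $r$ and $s$, we find
\[
\int_{Z_{1/4}(y_0,0)}(v+\varepsilon)^p\int_{Z_{1/4}(y_1,1)}(v+\varepsilon)^{-p}\le e^{C(1+d^2)}.
\]
Lemma \ref{moser}, applied to $\Phi(v)=v+\varepsilon$ and to $\Phi(v)=(v+\varepsilon)^{-1}$, turns this into
\[
\esssup_{Z_{1/8}(y_0,0)}(v+\varepsilon)\le e^{C(1+d^2)}\essinf_{Z_{1/8}(y_1,1)}(v+\varepsilon).
\]
Let $\varepsilon\to0$ and return to the original variables. If $\spec(B)\subset i\R$, we may take $M=0$ for every $\tau$. \qed

\section{Proof of Theorem \ref{rough}}

The case $\spec(B)\subset i\R$ was settled in the Introduction. If \eqref{S} fails, then $(i)$ fails for $a=I$, by the theorem of Priola and Zabczyk. Two cases remain.

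\subsection{}
\emph{Suppose that $\spec(B)\subset\{\re\mu<0\}$.} We prove $(i)$. Fix $T>0$ such that $\|e^{TB}\|\le\frac12$. Let $u$ be a solution with $\inf u=0$, and let $u_*(z)$ be the essential lower limit of $u$ at $z$. Thus $0\le u_*\le u$.

We claim that there is $C_0=C_0(A,B,T,\lambda)>0$ such that, for $\alpha,t\in\R$ and $\beta>0$,
\begin{equation}\label{cone}
u_*(\cdot,t)\ge\alpha-\beta|\cdot|\quad\Longrightarrow\quad u_*(\cdot,t+T)\ge\alpha-C_0\beta-\tfrac\beta2|\cdot|.
\end{equation}
By continuity in time, the hypothesis gives the same lower bound almost everywhere for the trace of $u$ at time $t$. Fix $x_0$, and use Section \ref{frame} with $\tau=T$ and $y_1=S^{-1}e^{TB}x_0$. The function
\[
W=\big(\alpha-\tfrac\beta2|x_0|-v\big)_+
\]
is bounded. Since $|Sy_1|\le\frac12|x_0|$, it satisfies $W(y,0)\le\beta\|S\|\,|y-y_1|$. Inequality \eqref{energy}, without the term containing $DW$, holds for $W$ by uniform approximation of $\Phi$. As $W$ is bounded, a cut-off argument allows us to take $\zeta=\exp(-\sqrt{1+|y-y_1|^2})$, for which $|D\zeta|\le C\zeta$. Gronwall's lemma gives $\int\zeta^2W^2dy\le C\beta^2$ for $0\le s\le2$. By Lemma \ref{moser} with $p=2$, we have $W\le C_0\beta$ almost everywhere near $(y_1,1)$. This proves \eqref{cone}.

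Assume, by contradiction, that $u(\bar x,t_j)\ge\eta>0$ for some $\bar x$ and some sequence $t_j\to-\infty$. Let $z_0=(x_0,t_0)$ be arbitrary and $R=4C_0$. Choose integers $n_j\to\infty$ such that
\[
t_j':=t_0-n_jT\in[t_j+T,\,t_j+2T).
\]
By Theorem \ref{harnack} there is $c>0$, independent of $j$ and $z_0$, such that $u_*(x,t_j')\ge c$ for $|x|\le R$. Hence $u_*(x,t_j')\ge c(1-|x|/R)$ for all $x$. Applying \eqref{cone} $n_j$ times, we get
\[
u(z_0)\ge c\Big(1-\frac{2C_0}R-2^{-n_j}\frac{|x_0|}R\Big)\longrightarrow\frac c2.
\]
This contradicts $\inf u=0$.

\subsection{}
\emph{Suppose that $B$ has an imaginary eigenvalue (possibly $0$) and an eigenvalue with negative real part.} We construct a smooth symmetric $a$, uniformly as close to $I$ as we wish, and a positive non-constant solution to $\LL_au=0$ that is periodic in $t$. A periodic function which tends to its infimum as $t\to-\infty$, for every $x$, is constant. So $(i)$ fails.

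Choose non-zero vectors $\xi,\omega\in\R^N$ such that $\xi_t=e^{tB^T}\xi$ has a period $T>0$, and $\omega_t=e^{tB^T}\omega$ satisfies $|\omega_t|\le Ce^{-\delta t}$ for $t\ge0$, with $\delta>0$. By \eqref{H}, the analytic functions $\sigma\xi_t$ and $\sigma\omega_t$ are not identically zero. So neither vanishes on some closed interval $J\subset(0,T)$ of positive length. Let $\chi\in C^\infty(\R)$ be non-decreasing from $0$ to $1$, with $\chi'$ supported in the interior of $J$. Below, $\varepsilon>0$ is small, and $c,C>0$ do not depend on $\varepsilon$. Define
\begin{align*}
\Theta(x,t)&=\exp\Big(\varepsilon\langle\xi_t,x\rangle+\varepsilon^2\int_0^t|\sigma\xi_s|^2ds\Big),\\
k(x,t)&=\exp\Big(i\langle\omega_t,x\rangle+\int_t^\infty\big(|\sigma\omega_s|^2-2i\varepsilon\langle\sigma\xi_s,\sigma\omega_s\rangle\big)ds\Big).
\end{align*}
Direct differentiation gives $\LL\Theta=\LL(\Theta k)=0$ and $\sigma\nabla(\Theta k)=\Theta k\,\nu_t$, where $\nu_t=\varepsilon\sigma\xi_t+i\sigma\omega_t$. Note that $|\nu_t|\ge c$ on $J$. The function $U=\Theta(1-\chi(t)\re k)$ therefore satisfies
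\[
\LL U=\chi'\re(\Theta k)=-\dv(\sigma F_0),\qquad F_0:=-\chi'\,\frac{\re(\Theta k\,\overline{\nu_t})}{|\nu_t|^2},\qquad|F_0|\le C\,1_J(t)\,\Theta.
\]
Set
\[
u(x,t)=\sum_{n\in\Z}U(x,t+nT),\qquad F(x,t)=\sum_{n\in\Z}F_0(x,t+nT).
\]
We have $\Theta(x,t+nT)=e^{n\kappa}\Theta(x,t)$ with $\kappa=\varepsilon^2\langle Q(T)\xi,\xi\rangle>0$, and we take $\varepsilon$ so small that $\kappa\le\delta T/2$. For $t\le0$, $U=\Theta$. As $t\to+\infty$, $1-k$ and all its derivatives are $O(e^{-\delta t})$, locally uniformly in $x$. So the series for $u$ converges locally uniformly with all derivatives. Its sum is $T$-periodic and satisfies
\begin{equation}\label{source}
\LL u=-\dv(\sigma F).
\end{equation}

For $t\ge0$ and all $x$, we have $1-\chi\re k\ge1-|k|\ge-Ce^{-\delta t}$ and $|\nabla k|\le Ce^{-\delta t}$. Treating the terms with $n<0$ and $n\ge0$ separately, we get on $\R^N\times[0,T]$
\begin{equation}\label{size}
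\frac u\Theta\ge\frac1{e^\kappa-1}-C\ge\frac c{\varepsilon^2},\qquad\Big|\nabla\frac u\Theta\Big|\le C.
\end{equation}
In particular $u>0$. Moreover,
\[
P:=\sigma\nabla u=\varepsilon u\,\sigma\xi_t+\Theta\,\sigma\nabla(u/\Theta)
\]
satisfies $|P|\ge c\,\Theta/\varepsilon$ for $t\in J$. Thus $u$ is not constant, and $|F|\le C\varepsilon|P|$. Define
\begin{equation}\label{defa}
a=I+\frac{F\otimes P+P\otimes F-\langle F,P\rangle I}{|P|^2}
\end{equation}
for $t\in J+T\Z$, and $a=I$ otherwise. Then $a$ is smooth and symmetric, $\|a-I\|\le C\varepsilon$, and $aP=P+F$. By \eqref{source}, $\LL_au=\LL u+\dv(\sigma F)=0$. The proof of Theorem \ref{rough} is complete. \qed

\begin{remark}
If the imaginary eigenvalue is $0$, the example can be made stationary. Take $\xi_t\equiv\xi$, and replace $u$ and $F$ by their averages over a period. Then $\LL_0u=-\dv(\sigma F)$ and $|F|\le Ce^{\varepsilon\langle\xi,x\rangle}$, while \eqref{size} gives $|\sigma\nabla u|\ge c\,\varepsilon^{-1}e^{\varepsilon\langle\xi,x\rangle}$. So \eqref{defa} defines a smooth matrix $a(x)$, with $\|a-I\|\le C\varepsilon$, for which the one-side Liouville theorem fails. When \eqref{S} holds, $(ii)$ fails and $B$ is invertible, we do not decide whether stationary examples exist.
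\end{remark}

\section{Appendix: A one-side Liouville theorem in Hilbert spaces}

For harmonic functions of the Ornstein--Uhlenbeck semigroup there is a short probabilistic argument that works in any dimension. Let $B$ generate a $C_0$-semigroup on a separable real Hilbert space $\mathcal H$, and let $A$ be bounded, symmetric and non-negative. Assume that $Q(t)=\int_0^te^{sB}Ae^{sB^*}ds$ has finite trace, and let $Y_t$ be a centered Gaussian vector with covariance $Q(t)$. In place of \eqref{H} and \eqref{S} we assume null controllability with vanishing energy \cite{PZ1}, in the form
\begin{equation}\label{ncve}
e^{tB}\mathcal H\subset Q(t)^{1/2}\mathcal H\quad(t>0),\qquad\lim_{t\to\infty}|Q(t)^{-1/2}e^{tB}h|=0\quad(h\in\mathcal H).
\end{equation}
Priola and Zabczyk \cite[Theorem 5.1]{PZ3}, using an idea of Kwapie\'n, showed that non-negative harmonic functions are then convex. The first step below is their convexity argument, and the second shows that these functions are constant.

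\begin{theorem}
Assume \eqref{ncve}. Let $u:\mathcal H\to[0,\infty)$ be a Borel function such that $u(x)=\mathbb E\,u(e^{tB}x+Y_t)$ for all $x\in\mathcal H$ and $t>0$. Then $u$ is constant.
\end{theorem}

\begin{proof}
Fix $h\in\mathcal H$ and put $b_t=|Q(t)^{-1/2}e^{tB}h|$. By the Cameron--Martin formula there is a real Gaussian variable $W$ such that
\[
u(x\pm h)=\mathbb E\big[u(e^{tB}x+Y_t)\,e^{\pm W-b_t^2/2}\big].
\]
Add the two identities, use $\cosh W\ge1$, and let $t\to\infty$. This gives
\begin{equation}\label{convex}
u(x+h)+u(x-h)\ge2u(x).
\end{equation}

In particular $u(Y_1)+u(-Y_1)-2u(0)\ge0$. This random variable has mean zero, because $Y_1$ is symmetric and $\mathbb E\,u(Y_1)=u(0)$. So it vanishes almost surely, and $u(Y_1)\le2u(0)$ almost surely. The law of $e^Bx+Y_1$ is equivalent to that of $Y_1$, whence $u(x)\le2u(0)$ for every $x$. By \eqref{convex}, $n\mapsto u(nh)$ is then a bounded convex sequence on $\Z$. Such a sequence is constant, so $u(h)=u(0)$.
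\end{proof}

\end{document}
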